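\documentclass{llncs}
\usepackage{amsmath,amsfonts,amssymb}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\spnewtheorem{clm}{Claim}{\itshape}{\rmfamily}
\newcommand{\cub}{\mbox{\textnormal{cub}}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\mH}{\mathsf{H}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Almost Every Claw Number Determines the Cubicity of an Interval Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{cubicity} $\cub(G)$ of a graph $G$ is the least dimension in which $G$ is an intersection graph of axis parallel unit cubes. The \emph{claw number} $\psi$ of $G$ is the largest number of leaves in an induced star. Adiga and Chandran proved that $\ceil{\log_2\psi}\le\cub(G)\le\ceil{\log_2\psi}+2$ for every interval graph $G$, and left open whether the lower bound is always attained.

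We prove that every interval graph satisfies
\[
\ceil{\log_2\psi}\le\cub(G)\le\ceil{\log_2\bigl(\psi+\psi^{o(1)}\bigr)}.
\]
Thus, for all but $x^{o(1)}$ of the integers $\psi\le x$, every interval graph with claw number $\psi$ has cubicity exactly $\ceil{\log_2\psi}$. We also prove that the term $\psi^{o(1)}$ cannot be replaced by any constant: for every $C\ge0$ and all large $d$, some interval graph with claw number $2^d-C$ has cubicity greater than $d$.
\end{abstract}

\section{Introduction}
All graphs in this paper are finite and simple, and logarithms are to the base $2$. A $d$-dimensional \emph{box} is a product of $d$ closed intervals. It is a \emph{cube} if these intervals have length one. The \emph{cubicity} $\cub(G)$ is the least positive integer $d$ for which $G$ is the intersection graph of a family of $d$-dimensional cubes, and \emph{boxicity} is defined in the same way with boxes. Both parameters are due to Roberts \cite{roberts}. Cubicity is hard to compute: by a result of Yannakakis \cite{yannakakis}, it is NP-complete to decide whether $\cub(G)\le3$.

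The graphs of boxicity one are the \emph{interval graphs}, and their cubicity can be arbitrarily large. Chandran and Mathew \cite{cm} bounded it by $\ceil{\log|V(G)|}$. Chandran, Francis and Sivadasan \cite{cfs} bounded it by $\ceil{\log\Delta}+4$, where $\Delta$ is the maximum degree. Adiga and Chandran \cite{ac} then identified the parameter that governs it.

\begin{definition}
The \textbf{claw number} $\psi(G)$ of a graph $G$ with at least one edge is the largest $m$ such that $K_{1,m}$ is an induced subgraph of $G$.
\end{definition}

They proved that an interval graph with claw number $\psi$ satisfies
\[
\ceil{\log\psi}\le\cub(G)\le\ceil{\log\psi}+2,
\]
and reported that they knew no example exceeding the lower bound. This theorem has been applied to asteroidal triple free graphs \cite{bc}, and we know of no published improvement of it. It guarantees a representation in dimension $d$ when $\psi\le2^d/4$, whereas $\psi\le2^d$ is necessary. Our main result shows that the necessary condition is very nearly sufficient.

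\begin{theorem}\label{thm:upper}
Let $d\ge2$, and let $G$ be an interval graph with claw number
\[
\psi\le2^d-2^{100\sqrt{d\log d}}.
\]
Then $\cub(G)\le d$.
\end{theorem}

It follows that $\cub(G)\le\ceil{\log(\psi+\psi^{o(1)})}$, and that the lower bound of Adiga and Chandran is exact for almost all $\psi$ (Corollary \ref{cor:main}). Our second result shows that the error term has to tend to infinity.

\begin{theorem}\label{thm:lower}
For every integer $C\ge0$ and all sufficiently large $d$, there is an interval graph with claw number $2^d-C$ and cubicity greater than $d$.
\end{theorem}

We do not determine the exact order of the error term. The constant $100$ has not been optimized, and Theorem \ref{thm:upper} says nothing unless $d>10^4\log d$.

Several ingredients come from earlier work. Lemma \ref{lem:normal} restates the greedy labelling of \cite{ac}. Stretching an interval to the left or to the right according to a binary digit is also taken from \cite{ac}, and binary labels were used before that in \cite{cm}. Choosing a position of largest $2$-adic valuation is the familiar halving device used to subcolour interval graphs \cite{bfnw,jjj}. The proof of Theorem \ref{thm:lower} starts from the corner counting that gives the cubicity of a star \cite{roberts}.

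\subsection{Some Basic Properties and Results}
We write $[m]=\{1,\ldots,m\}$, so that $[0]=\varnothing$. An \emph{indifference graph} is the intersection graph of closed intervals of one common positive length. The intersection of graphs on a common vertex set is obtained by intersecting their edge sets.

\begin{lemma}[Roberts \cite{roberts}]\label{lem:roberts}
A graph has cubicity at most $d$ if and only if it is the intersection of $d$ indifference graphs. A graph with an induced $K_{1,m}$ has cubicity at least $\ceil{\log m}$.
\end{lemma}

\begin{lemma}\label{lem:normal}
An interval graph with claw number $\psi$ can be represented by closed intervals in $[0,\infty)$, each containing an integer and having length less than $\psi+1$.
\end{lemma}
\begin{proof}
In any representation, choose an interval $J_1$ with least right endpoint $p_1$, discard the intervals containing $p_1$, and repeat. This gives disjoint intervals $J_1,\ldots,J_\alpha$ whose right endpoints $p_1<\cdots<p_\alpha$ meet every interval. An interval containing $t\ge2$ of these points is the centre of an induced $K_{1,t}$, so each interval contains at most $\psi$ of them. Now apply an increasing homeomorphism of the line that sends $p_i$ to $i$ and all intervals into $(0,\alpha+1)$.
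\qed
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}
Fix a representation $I_v=[l(v),r(v)]$ as in Lemma \ref{lem:normal}, and write $u\prec v$ if $r(u)<l(v)$. The hypothesis forces $d>100\sqrt{d\log d}$. Let $k$ be the least odd integer with $k\ge\sqrt{d\log d}$, and put $m=\floor{d/k}-60$ and $d_0=d-km$. Then
\begin{equation}\label{eq:param}
100\le k\le1.02\sqrt{d\log d},\quad 8\le m\le k,\quad m\log k\le k,\quad 60k\le d_0<61k.
\end{equation}
We shall construct $d_0+km$ indifference graphs whose intersection is $G$.

The plan is as follows. We cut the line periodically into \emph{cells}, with a period longer than every $I_v$. The vertices lying inside cells receive labels, and nearly all possible labels are used in each period. A relay (Section \ref{sec:relay}) allows the labels to be used again in the next period. A tree (Section \ref{sec:tree}) orders the cells so that a vertex crossing a cell boundary can take a partial label (Section \ref{sec:home}). The first $d_0$ indifference graphs deal with very close pairs, very distant pairs, and pairs of crossing vertices.

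\subsection{Letters and the Relay}\label{sec:relay}
A \emph{letter} is a subset of $[k]$. The letters $[0],[1],\ldots,[k]$ are the \emph{chain letters}. A letter $y$ is \emph{ordinary} if $20\le|y|\le k-20$ and $y$ is not a chain letter. All other letters are \emph{reserved}. The number of reserved letters is $2\sum_{i\le19}\binom ki+k-39$, which is even and at most $k^{20}$. Let $\Omega$ be the set of ordinary letters, and let $n=|\Omega|$.

Call an ordinary letter \emph{upper} if its size is odd, and \emph{lower} otherwise. Let $\Gamma$ be the bipartite graph on $\Omega$ that joins an upper letter $\tau$ to a lower letter $\beta$ when $\beta\subset\tau$ and $|\tau\setminus\beta|=1$. Since $k$ is odd and there is only one chain letter of each size, $\Gamma$ has minimum degree at least $20$.

\begin{lemma}\label{lem:relay}
There are edges $e_i=\tau_i\beta_i$ of $\Gamma$, with $\tau_i$ upper, and integers $\sigma_i$ with $i<\sigma_i<i+n$, for $i=0,1,2,\ldots$, such that whenever $i<j$:
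\begin{enumerate}
\item[(a)] if $\tau_i=\tau_j$, then $j\ge\sigma_i$;
\item[(b)] if $\beta_i=\beta_j$, then $i\le\sigma_j-n$;
\item[(c)] if $e_i=e_j$, then $j>i+2n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put pebbles numbered $-n,\ldots,-1$ on the vertices of $\Gamma$, one on each, with the smaller numbers on the lower vertices. In step $t=0,1,2,\ldots$ we remove pebble $t-n$, which must lie on a lower vertex $\beta$. We then move a pebble from a neighbour $\tau$ to $\beta$, and put pebble $t$ on $\tau$.

Suppose that this can be done forever, with any two uses of the same edge more than $3n$ steps apart. Let $e_i$ be the edge along which pebble $i$ moves, and let $\sigma_i$ be the step in which it moves. Then (a) and (b) hold because a vertex carries only one pebble at a time. Also (c) holds, because $i<j\le i+2n$ implies $|\sigma_j-\sigma_i|<3n$. It remains to give a strategy.

Orient $\Gamma$ so that in-degree and out-degree differ by at most one at each vertex. For each vertex choose five disjoint pairs of outgoing edges, numbered modulo $5$. \emph{Round} $p$ consists of the steps $pn,\ldots,pn+n-1$. During this round, pair $p$ of each vertex is \emph{active}, and a pebble is \emph{old} if its number is less than $pn$ and \emph{new} otherwise. The round removes exactly the old pebbles. A lower vertex is \emph{settled} once it carries a new pebble; it then keeps that pebble for the rest of the round.

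We maintain the following condition. At the start of round $p$, each upper vertex $\tau$ has an \emph{escape edge}, which belongs to its pair $p-1$, was not used in round $p-1$, and leads to a pebble smaller than the one on $\tau$. For $p=0$, either edge of that pair will do. When a lower vertex $\beta$ is vacated, we apply the first of the following rules that is applicable.
\begin{enumerate}
\item Among the old pebbles on upper vertices whose escape edge ends at $\beta$, move the smallest.
\item Among the new pebbles on upper vertices whose active pair leads to $\beta$ and to a settled vertex, move the smallest.
\item Use an edge of the active pair of $\beta$. The first time in the round, use the edge leading to the larger pebble. The second time, use the other edge.
\end{enumerate}
Rule 3 is never needed a third time. Indeed, if its first application does not settle $\beta$, then both pebbles were old. The smaller one has been removed by the time $\beta$ is vacated again, so a second application moves a new pebble.

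By Rule 1, an old pebble on an upper vertex always remains larger than the pebble at the other end of its escape edge. Hence the smallest pebble always lies on a lower vertex, and every step of the round is possible.

To restore the condition, let the active pair of an upper vertex $\tau$ lead to $\beta'$ and $\beta$, where $\beta$ is settled later than $\beta'$, say in step $t$. The edge $\tau\beta'$ is not used in this round, and $\tau\beta$ can be used only in step $t$. If $\tau$ receives a pebble in step $t$ or later in the round, then its final pebble is larger than the one on $\beta'$, and we take $\tau\beta'$ as its next escape edge. Otherwise $\tau$ carried its final pebble, a new one, already before step $t$. Rule 1 cannot settle $\beta$, so step $t$ used Rule 2 and moved a smaller pebble to $\beta$. In this case we take $\tau\beta$.

Finally, an edge that is active in round $p$ is used at most once in rounds $p$ and $p+1$ together, and is not used in rounds $p+2,p+3,p+4$. Its uses are therefore more than $3n$ steps apart.
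\qed
\end{proof}

\subsection{The Tree and the Vertex Labelling}\label{sec:tree}
A \emph{word} $w=(w_1,\ldots,w_m)$ is a sequence of $m$ letters. It is \emph{usable} if at least eight of its letters are ordinary. In that case its \emph{pivot} is the position of the eighth ordinary letter. The reserved letters $\{2\}$ and $\{3\}$ are the \emph{end letters}, and the reserved letters $\{f\}$ with $8\le f\le m$ are the \emph{markers}.

\subsubsection{The tree.}
We define a rooted tree whose leaves have depth $m-1$. A node $P$ of depth $i$ has a set $J(P)$ of $i$ \emph{fixed} positions, and a reserved letter $P_g$ for each $g\in J(P)$. It also has at most one \emph{deferred} position. The root has no fixed or deferred position.

If $i<m-1$, the \emph{selector} of $P$ is the least position that is neither fixed nor deferred. For each reserved letter $y$, the node $P$ has one child, obtained by fixing the selector to $y$. We call this a \emph{step} with letter $y$. If $y$ is a chain letter, the child inherits the deferred position of $P$, if there is one. If $y$ is a marker $\{f\}$, the child defers $f$. Otherwise the child has no deferred position. Induction on the depth gives the following.

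\begin{observation}\label{obs:prefix}
If $P$ has depth $i$, then $J(P)\subseteq[i+1]$. If moreover $P$ has no deferred position, then its children have fixed set $[i+1]$.
\end{observation}

Order the children from the root downwards as follows. Number the nodes of each depth from left to right, starting with $0$. The first and last children of an even-numbered node have letters $\{2\}$ and $\{3\}$ respectively. For an odd-numbered node they have letters $\{3\}$ and $\{2\}$. The other children are in any order.

Place copies $0,1,2,\ldots$ of this ordered tree side by side. Each copy has an even number of nodes at every positive depth. So the next observation holds also for nodes in neighbouring copies.

\begin{observation}\label{obs:ends}
If $P$ and $P'$ are consecutive non-leaf nodes of the same positive depth, then the last child of $P$ and the first child of $P'$ are reached by the same end letter.
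\end{observation}

\subsubsection{Routing the words.}
We send each usable word $w$, with pivot $f$, from the root to a leaf. While the letter of $w$ at the selector is reserved, take the step with that letter. This stops at a non-leaf node $A$ whose selector $g$ carries an ordinary letter of $w$. We call $g$ the \emph{branch position}. At most one position before $g$ is not fixed in $A$, so $f>g$. Also $f\notin J(A)$, since $w_f$ is ordinary. From $A$ take the step with the marker $\{f\}$. After that, at a node with selector $g'$, always take the step with the chain letter $[\,|w_{g'}|\,]$. Position $f$ remains deferred, so it is the only position not fixed in the leaf reached.

A leaf reached by some word is \emph{occupied}. The marker step is the last step on its path whose letter is not a chain letter. Hence the leaf determines $A$, $g$, $f$ and the sizes of the letters outside $J(A)\cup\{g,f\}$. Replacing $w_g$ or $w_f$ by another ordinary letter does not change the route. So the words reaching this leaf form a product $\Omega\times\Omega\times\mathcal A$. The first two factors give the letters at $g$ and $f$. The set $\mathcal A$ consists of fillings of the other $m-2$ positions, which we call \emph{fibres}.

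\subsubsection{Cells and slots.}
Give this leaf $n^2$ \emph{cells} $(y,i)$, where $y\in\Omega$ and $0\le i<n$, ordered first by $y$ and then by $i$. Each of them consists of
\[
M=\max(0,|\mathcal A|-km)
\]
consecutive \emph{slots}. A slot is an interval of length $2^{d_0}$, closed on the left and open on the right. Unoccupied leaves have no cells.

Lay out all cells of all copies in order, without gaps, starting at $0$. The \emph{span} of a node is the union of the cells of the leaves below it. Let $T$ be the length of the span of one copy of the tree, and let $K$ be the number of nonempty cells in one copy. In copy $p$, the cell $(y,i)$ has \emph{index} $pn+i$.

\begin{observation}\label{obs:count}
$K\le2^{22k}$ and $T\ge\psi+1$.
\end{observation}
\begin{proof}
There are at most $k^{20m}\le2^{20k}$ leaves, and hence at most $2^{22k}$ cells, in a copy. At most $\binom m7 2^{7k}k^{20m}\le k^72^{27k}$ words are not usable. So a copy has at least
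\[
2^{km}-k^72^{27k}-km2^{22k}\ge2^{km}-2^{28k}
\]
slots. By (\ref{eq:param}), $T\ge2^d-2^{89k}\ge\psi+1$.
\qed
\end{proof}

Next we assign fibres to the slots of each nonempty cell. Number its slots $1,\ldots,M$. The slot numbers of $2$-adic valuation $\nu$ are $(2j+1)2^\nu$ for $0\le j<M_\nu$, say. In copy $p$, give the slot $(2j+1)2^\nu$ the tag
\[
\bigl(\nu,\ (j-p)\bmod(M_\nu+1)\bigr).
\]
At most $km$ valuations occur, so there are at most $M+km=|\mathcal A|$ possible tags. For each leaf, identify the tags with distinct fibres, in the same way in all copies. Different slots of a cell then have different fibres. If the fibre of a slot $x$ of valuation $\nu$ occurs in the same cell of the next copy, then it occurs there at slot $x+2^{\nu+1}$.

\subsubsection{Labels of inner vertices.}
A vertex $v$ is \emph{inner} if $I_v$ lies in one cell, and \emph{crossing} otherwise. Let $v$ be inner, in a cell $(y,\cdot)$ of index $i$. The slots that contain an integer of $I_v$ are consecutive, so exactly one of them has the largest valuation. Choose an integer of $I_v$ in that slot as the \emph{anchor} of $v$, and give $v$ the fibre of that slot.

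The \emph{index} of $v$ is $i$, and its \emph{pivot} is the pivot $f$ of its leaf. Its \emph{track} consists of its leaf (disregarding the copy), the letter $y$, and its fibre. The two \emph{words of $v$} have the letter $y$ at the branch position, the letter $\beta_i$ or $\tau_i$ at the pivot, and the fibre of $v$ elsewhere. Both are routed to the leaf of $v$. In particular, vertices on different tracks have no word in common.

\begin{observation}\label{obs:gap}
Let $u$ and $v$ be inner vertices on the same track, with indices $i$ and $j$. If $j>i$, then $u\prec v$. If $j\ge i+n$, then $l(v)>r(u)+T$. If $j>i+2n$, then $l(v)>r(u)+2T$.
\end{observation}
\begin{proof}
Increasing the index by $n$ translates a cell by $T$. This settles everything except the case $j=i+n$. In that case the anchors lie in slots numbered $x$ and $x+2^{\nu+1}$, where $x$ has valuation $\nu$. The number $x+2^\nu$ has larger valuation than both. So the slot with this number contains no integer of $I_u$ in the cell of $u$, and no integer of $I_v$ in the cell of $v$. If $z$ is an integer of this slot in the cell of $u$, then $r(u)<z$ and $z+T<l(v)$.
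\qed
\end{proof}

For an inner vertex $v$ of index $i$, choose a real number $s(v)\in[r(v)-T,\,l(v)]$ such that all inner vertices $u,u'$ on the track of $v$ satisfy
\begin{equation}\label{eq:switch}
\begin{array}{ll}
r(u)<s(v)&\quad\mbox{if $u$ has index at most $\sigma_i-n$},\\[1mm]
s(v)+T<l(u')&\quad\mbox{if $u'$ has index at least $\sigma_i$}.
\end{array}
\end{equation}
Such a number exists. Indeed, $\sigma_i-n<i<\sigma_i$, so Observations \ref{obs:count} and \ref{obs:gap} show that each of these finitely many lower bounds on $s(v)$ is compatible with each upper bound. For a crossing vertex put $s(v)=l(v)$. In both cases $I_v\subseteq[s(v),s(v)+T]$.

\subsection{Homes for the Crossing Vertices}\label{sec:home}
Consider a cell $(y,\cdot)$ of an occupied leaf with data $A$, $g$, $f$ as above. We give it a \emph{mode} at every position:
\begin{itemize}
\item $\mH(A_{g'})$ at each $g'\in J(A)$, and $\mH(y)$ at the branch position $g$;
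\item $\mR$ at the pivot $f$;
\item $\mL(\lambda)$ at any other position, where $\lambda$ is the common size of the letters at that position of the words reaching the leaf.
\end{itemize}

\begin{lemma}\label{lem:home}
For every crossing vertex $v$ there are a node $F$ of some depth $i\ge1$, in some copy of the tree, and a set $J_0\subseteq J(F)$ with $|J_0|\ge i-6$, such that:
\begin{enumerate}
\item[(a)] either $F$ is a leaf, or its span starts after $l(v)$ and ends no later than $r(v)$;
\item[(b)] no cell meeting $I_v$ has mode $\mR$ at a position of $J(F)$;
\item[(c)] for $g\in J_0$, every cell meeting $I_v$ has mode $\mH(F_g)$ or $\mL(|F_g|)$ at $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{run} of $v$ is the sequence of leaves from the one whose span contains $l(v)$ to the one whose span contains $r(v)$. A node is \emph{covered} if all its leaves belong to the run. The first and last leaves below a non-leaf node are reached by end letters. They are therefore unoccupied, and cannot be the ends of the run. So every covered node satisfies (a). In particular no root is covered, since $r(v)-l(v)\le T$.

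Let $i\ge1$ be the least depth of a covered node. The run meets at most two nodes of depth $i-1$, and if there are two, they are consecutive. Call them $P$ and $P'$, with $P=P'$ if there is only one. We shall take for $F$ a covered child of one of them.

\begin{clm}
At least $i-4$ positions are fixed to the same letter in $P$ and $P'$.
\end{clm}
We may assume that $i\ge2$ and $P\ne P'$. Let $a\ge1$ be the first positive depth at which their ancestors are distinct nodes. The first $a-1$ steps of the two paths agree. By Observation \ref{obs:ends}, every step after the $a$th uses the same end letter on both paths. So no position is deferred at depth $a+1$ or below. By Observation \ref{obs:prefix}, step $b$ fixes position $b$ on both paths for every $b\ge a+3$. Thus the paths agree except possibly in steps $a,a+1,a+2$, which proves the claim.

On each of the two paths, consider the last step whose letter is not a chain letter, if there is one. Remove the positions fixed by these steps from the positions in the claim, and call the remaining set $J_0$. Then $|J_0|\ge i-6$.

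Let $g\in J_0$, and take an occupied leaf below $P$. The step fixing $g$ is not the marker step of this leaf. If it precedes the marker step, the mode at $g$ is $\mH(P_g)$. If it follows the marker step, the mode is $\mL(|P_g|)$. The same holds below $P'$. So (c) holds for every child $F$ of $P$ or $P'$.

\begin{clm}
Some covered child $F$ of $P$ or $P'$ satisfies (b).
\end{clm}
Call an occupied leaf of the run \emph{dangerous} if its pivot is at most $i+1$. If there is no such leaf, any covered child works, because $J(F)\subseteq[i+1]$.

Suppose that a dangerous leaf, with pivot $f$, lies below $P$, say. Its words have eight ordinary letters in the positions $[i+1]$. Hence fewer than $i-2$ steps precede its marker step, since otherwise they would have $i-2$ reserved letters in these positions. So steps $i-1$ and $i$ of its path come after the marker step and use chain letters. This has three consequences:
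\begin{itemize}
\item $P$ is neither the first nor the last child of its parent;
\item the dangerous leaf is below neither the first nor the last child of $P$;
\item $f\notin J(P)$, and $f$ is deferred both in $P$ and in its parent.
\end{itemize}
If $P'\ne P$ also has a dangerous leaf below it, the first consequence shows that $P$ and $P'$ are siblings. By the third, all dangerous leaves have pivot $f$, and no child of $P$ fixes $f$.

It remains to find a covered child of $P$. If $P=P'$, there is one by the choice of $i$. Otherwise the run extends from the dangerous leaf to a leaf outside $P$. By the second consequence it then covers the first or the last child of $P$.
\qed
\end{proof}

For each crossing vertex fix such a node $F$, and call it the \emph{home} of the vertex.

\subsection{Defining the Indifference Graphs}
In each indifference graph, a vertex $v$ will be represented by an interval $Q(v)$. Two vertices are \emph{separated} if their intervals are disjoint in at least one of these graphs.

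\subsubsection{The graphs $U_c$, $c\in[d_0]$.}
Give each vertex a \emph{code} $\gamma(v)\subseteq[d_0]$. If $v$ is inner, reduce its anchor modulo $2^{d_0}$, and let $\gamma(v)$ be the set of places of the digit $1$ in the result.

For the crossing vertices choose distinct sets $\gamma_0,\ldots,\gamma_{2K-1}\subseteq[d_0]$ of equal size. This is possible because $\binom{d_0}{\floor{d_0/2}}\ge2^{30k}\ge2K$. Number the nonempty cells along the line. For a crossing vertex $v$, choose a nonempty cell whose left endpoint lies in $(l(v),r(v)]$. If its number is $j$, put $\gamma(v)=\gamma_{j\bmod2K}$.

In $U_c$ let
\[
Q(v)=\begin{cases}
[\,l(v),\ l(v)+T\,]&\mbox{if }c\in\gamma(v),\\
[\,r(v)-T,\ r(v)\,]&\mbox{otherwise.}
\end{cases}
\]
The following is immediate.

\begin{observation}\label{obs:low}
If $u\prec v$, and either $\gamma(v)\not\subseteq\gamma(u)$ or $r(v)-l(u)>2T$, then $u$ and $v$ are separated.
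\end{observation}

\subsubsection{The graphs $U_{g,c}$, $g\in[m]$, $c\in[k]$.}
Let $\eps=1/(1+\max_v r(v))$, so that $0\le\eps t<1$ on every $I_v$. For a point $t$ of a cell of index $i$, define the \emph{height} $h(t)=h_{g,c}(t)$ from the mode of that cell at position $g$:
\begin{equation}\label{eq:height}
h(t)=\begin{cases}
k+3+\eps t&\mbox{in mode $\mR$, if }c\in\tau_i,\\
k+2+\eps t&\mbox{in mode $\mH(y)$, if }c\in y,\\
\lambda+1+\eps t&\mbox{in mode }\mL(\lambda),\\
-\eps t&\mbox{in mode $\mH(y)$, if }c\notin y,\\
-2+\eps t&\mbox{in mode $\mR$, if }c\notin\tau_i.
\end{cases}
\end{equation}
On the intervals $I_v$, the five lines take their values in disjoint ranges, listed from highest to lowest. Put $W=k+5+\eps T$. Each vertex will have a \emph{sign} $+$, $-$ or $0$ in $U_{g,c}$, and we set
\[
Q(v)=\begin{cases}
[\,\inf h(I_v),\ \inf h(I_v)+W\,]&\mbox{for sign }+,\\
[\,\sup h(I_v)-W,\ \sup h(I_v)\,]&\mbox{for sign }-,\\
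[\,-2+\eps s(v),\ k+3+\eps(s(v)+T)\,]&\mbox{for sign }0.
\end{cases}
\]
All these intervals have length $W$.

To define the signs, say that $v$ \emph{has the letter $y$ at $g$} if its sign in $U_{g,c}$ is $+$ for $c\in y$ and $-$ for $c\notin y$.
\begin{itemize}
\item Let $v$ be inner, of index $i$. At each position other than its pivot, it has the common letter of its two words. At its pivot, its sign is $+$ for $c\in\beta_i$, is $-$ for $c\notin\tau_i$, and is $0$ for the one remaining $c$.
\item Let $v$ be crossing, with home $F$. At each $g\in J(F)$ it has the letter $F_g$. At all other positions all its signs are $0$.
\end{itemize}

\subsection{Proof of $G=\bigcap_c U_c\cap\bigcap_{g,c}U_{g,c}$}
\begin{lemma}\label{lem:adj}
Adjacent vertices of $G$ are not separated.
\end{lemma}
\begin{proof}
In $U_c$ we have $I_v\subseteq Q(v)$. In $U_{g,c}$ we have $-2+\eps t\le h(t)\le k+3+\eps t$ for $t\in I_v$. Since $I_v\subseteq[s(v),s(v)+T]$, it follows that $h(I_v)\subseteq Q(v)$, whatever the sign of $v$. So a common point $t$ of $I_u$ and $I_v$ gives a common point, $t$ or $h(t)$, of $Q(u)$ and $Q(v)$.
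\qed
\end{proof}

Call a vertex $v$ \emph{steady} at $g$ if it has a letter $y$ at $g$ and every cell meeting $I_v$ has mode $\mH(y)$ or $\mL(|y|)$ at $g$. An inner vertex is steady at every position other than its pivot. A crossing vertex is steady at every position of its set $J_0$.

Define the \emph{face} of a vertex at $g$ to be $\{y\}$ if it is steady at $g$ with letter $y$. Define it to be $\{\beta_i,\tau_i\}$ if the vertex is inner, of index $i$, with pivot $g$.

\begin{lemma}\label{lem:face}
If $u\prec v$, and $u$ and $v$ have disjoint faces at some position $g$, then they are separated.
\end{lemma}
\begin{proof}
Let $z$ be a vertex that is steady at $g$ with letter $y$. By (\ref{eq:height}), in $U_{g,c}$ we have
\[
\min Q(z)\ge|y|+1+\eps l(z)\ \mbox{ if }c\in y,\qquad
\max Q(z)\le|y|+1+\eps r(z)\ \mbox{ if }c\notin y.
\]
Suppose first that $u$ and $v$ are both steady, with letters $x\ne y$ respectively. If $|x|\le|y|$, any $c\in y\setminus x$ puts $Q(u)$ strictly below $Q(v)$. If $|x|>|y|$, any $c\in x\setminus y$ puts $Q(v)$ strictly below $Q(u)$.

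Now suppose that at least one of the two vertices has pivot $g$. The faces are disjoint subcubes of the Boolean lattice, so for some $c$ the two signs are $+$ and $-$. A vertex with pivot $g$ has $\min Q\ge k+3$ when its sign is $+$, and $\max Q<-1$ when its sign is $-$. A steady vertex has $\min Q\ge1$ and $\max Q<k+2$, respectively. So the two intervals are disjoint.
\qed
\end{proof}

\begin{lemma}\label{lem:nonadj}
Non-adjacent vertices of $G$ are separated.
\end{lemma}
\begin{proof}
We distinguish five cases.

\medskip\noindent\emph{Case 1: $u\prec v$ are both crossing.}
If their codes differ, then $\gamma(v)\not\subseteq\gamma(u)$. If the codes are equal, the cell endpoints chosen for $u$ and $v$ are at least $2T$ apart, so $r(v)-l(u)>2T$. In either case Observation \ref{obs:low} applies.

\medskip\noindent\emph{Case 2: $u\prec v$ are inner and on different tracks.}
The set of words of an inner vertex is the product of its faces. Since $u$ and $v$ have no word in common, their faces are disjoint at some position. Apply Lemma \ref{lem:face}.

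\medskip\noindent\emph{Case 3: $u\prec v$ are inner and on the same track.}
Let their indices be $i\le j$, and let $f$ be their pivot. If $i=j$, their anchors lie in one slot and the anchor of $u$ is the smaller. Hence $\gamma(v)\not\subseteq\gamma(u)$, and Observation \ref{obs:low} applies. So let $i<j$.

If $e_i$ and $e_j$ have no common vertex, apply Lemma \ref{lem:face} at $f$. If $e_i=e_j$, apply Lemma \ref{lem:relay}(c) and Observations \ref{obs:gap} and \ref{obs:low}. Two possibilities remain.

Suppose that $\tau_i=\tau_j$ and $\beta_i\ne\beta_j$, and let $\{c\}=\tau_i\setminus\beta_i$. In $U_{f,c}$ the signs of $u$ and $v$ are $0$ and $+$. By Lemma \ref{lem:relay}(a) and (\ref{eq:switch}),
\[
\max Q(u)=k+3+\eps(s(u)+T)<k+3+\eps l(v)=\min Q(v).
\]
Suppose that $\beta_i=\beta_j$ and $\tau_i\ne\tau_j$, and let $\{c\}=\tau_j\setminus\beta_j$. In $U_{f,c}$ the signs of $u$ and $v$ are $-$ and $0$. By Lemma \ref{lem:relay}(b) and (\ref{eq:switch}),
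\[
\max Q(u)=-2+\eps r(u)<-2+\eps s(v)=\min Q(v).
\]

In the last two cases, $u$ is inner with pivot $f$, and $v$ is crossing. We take $F$, $i$ and $J_0$ from Lemma \ref{lem:home} for $v$. Since ordinary letters are neither empty nor full, $u$ has both a sign $+$ and a sign $-$ at $f$.

\medskip\noindent\emph{Case 4: $u$ is inner, $v$ is crossing, and $u\prec v$.}
Suppose that $f\notin J(F)$. Choose $c$ such that $u$ has sign $-$ in $U_{f,c}$. There $v$ has sign $0$, and
\[
\max Q(u)=-2+\eps r(u)<-2+\eps l(v)=\min Q(v).
\]
Suppose that $f\in J(F)$. Then $f\le i+1$, so the words of $u$ have ordinary letters at eight positions of $[i+1]$. As $|[i+1]\setminus J_0|\le7$, one of these positions lies in $J_0$. At that position the face of $u$ consists of ordinary letters, and the face of $v$ is a single reserved letter. Apply Lemma \ref{lem:face}.

\medskip\noindent\emph{Case 5: $u$ is inner, $v$ is crossing, and $v\prec u$.}
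Let $w$ be a word of $u$.

Suppose that $w_g=F_g$ for all $g\in J(F)$. Then $f\notin J(F)$, the node $F$ is not a leaf, and $w$ is routed through $F$. So $I_u$ lies in the span of a copy of $F$. By Lemma \ref{lem:home}(a) this is a later copy, and therefore $l(u)>l(v)+T$. Choose $c$ such that $u$ has sign $+$ in $U_{f,c}$. There $v$ has sign $0$, and
\[
\max Q(v)=k+3+\eps(l(v)+T)<k+3+\eps l(u)=\min Q(u).
\]

Otherwise, let $g$ be the first position fixed along the path to $F$ for which $w_g\ne F_g$. The route of $w$ follows this path, by reserved letters of $w$, up to the node with selector $g$. So either $g$ is fixed before the marker step of $w$, or $g$ is the branch position of $w$. In both cases the cell of $u$ has mode $\mH(w_g)$ at $g$. Choose $c$ in the symmetric difference of $w_g$ and $F_g$. By Lemma \ref{lem:home}(b), in $U_{g,c}$ we have
\[
h(I_v)\subseteq[\,-\eps r(v),\ k+2+\eps r(v)\,].
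\]
If $c\in w_g$, then $v$ has sign $-$, and $\min Q(u)=k+2+\eps l(u)>\max Q(v)$. If $c\in F_g$, then $v$ has sign $+$, and $\max Q(u)=-\eps l(u)<\min Q(v)$.
\qed
\end{proof}

By Lemmas \ref{lem:adj} and \ref{lem:nonadj}, $G$ is the intersection of $d_0+km=d$ indifference graphs. Theorem \ref{thm:upper} now follows from Lemma \ref{lem:roberts}.

\begin{corollary}\label{cor:main}
Every interval graph $G$ with sufficiently large claw number $\psi$ satisfies
\[
\ceil{\log\psi}\le\cub(G)\le\ceil{\log\Bigl(\psi+2^{101\sqrt{\log\psi\,\log\log\psi}}\Bigr)}.
\]
For all but $2^{O(\sqrt{\log x\log\log x})}$ of the positive integers $\psi\le x$, every interval graph with claw number $\psi$ has cubicity exactly $\ceil{\log\psi}$.
\end{corollary}
\begin{proof}
The lower bound is in Lemma \ref{lem:roberts}. Let $d$ be the stated upper bound. For large $\psi$ we have $d\le\log\psi+2$, and so $100\sqrt{d\log d}\le101\sqrt{\log\psi\,\log\log\psi}$. Hence Theorem \ref{thm:upper} applies. For the last assertion, Theorem \ref{thm:upper} leaves at most $2^{100\sqrt{d\log d}}+1$ exceptions in each range $2^{d-1}<\psi\le2^d$. Sum this over $d\le\ceil{\log x}$.
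\qed
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}
Put $\kappa=C+1$ and $N=2^d-\kappa$. In this section $[a,b]$ denotes an interval of integers. Let $G_d$ be the intersection graph of all intervals $[a,b]\subseteq[-N,2N]$ with $0\le b-a\le N$. We write $t$ for the vertex $[t,t]$. Pairwise disjoint neighbours of a vertex meet it in distinct integers, so $G_d$ has claw number $N+1=2^d-C$.

Suppose, for infinitely many $d$, that $G_d$ is represented by cubes $Q_v\subseteq\mathbb R^d$. All asymptotic notation refers to these values of $d$, with $\kappa$ fixed. Pairwise intersecting boxes have a common point. So for each integer $t\in[-N,2N]$ there is a point $h(t)$ lying in $Q_v$ for all $v\ni t$. In every coordinate $j$,
\begin{equation}\label{eq:lip}
|h_j(t)-h_j(t')|\le1\qquad\mbox{whenever }|t-t'|\le N.
\end{equation}

\subsection{A Monotone Family of Windows}
\begin{lemma}\label{lem:clean}
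There is an interval $Z=[z_0,z_1]\subseteq[1,N]$ with $\floor{N/(2d+1)}$ elements such that, after reflecting some coordinates,
\[
h_j(q)\ge h_j(p)-1\qquad\mbox{for all $j$ and all }z_0-N\le p\le q\le z_1+N.
\]
\end{lemma}
\begin{proof}
Take $2d+1$ disjoint intervals of this size in $[1,N]$. For one of them, $Z$, a \emph{peak} in coordinate $j$ is a triple $p<t<q$ in $[z_0-N,z_1+N]$ such that $h_j(t)$ exceeds both $h_j(p)$ and $h_j(q)$ by more than $1$. A \emph{valley} is a peak of $-h_j$. By (\ref{eq:lip}), a peak has $t-p>N$ and $q-t>N$, and so $t\in Z$.

Suppose that $Z$ and a later interval $Z'$ have peaks $(p,t,q)$ and $(p',t',q')$ in coordinate $j$. Then $t'\le q\le t'+N$, so $h_j(t')\le h_j(q)+1<h_j(t)$. Likewise $t-N\le p'\le t$, so $h_j(t)\le h_j(p')+1<h_j(t')$. This is a contradiction. Thus each coordinate has peaks for at most one of the intervals, and valleys for at most one. Choose $Z$ with no peak or valley in any coordinate.

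Suppose that $[z_0-N,z_1+N]$ contains both $p<q$ with $h_j(q)>h_j(p)+1$ and $p'<q'$ with $h_j(q')<h_j(p')-1$. Adding these inequalities shows that $h_j(p')>h_j(p)+1$ or $h_j(q)>h_j(q')+1$. In the first case, $(p,p',q')$ is a peak or $(p',p,q)$ is a valley. In the second, $(p,q,q')$ is a peak or $(p',q',q)$ is a valley. So in each coordinate one of the two kinds of pairs is absent, and we reflect accordingly.
\qed
\end{proof}

For an integer $s\in[z_0-N,z_1]$, let $D_s$ be the unit cube whose upper end in coordinate $j$ is
\[
\max\{h_j(t):z_0-N\le t\le s+N\}.
\]
By (\ref{eq:lip}) and Lemma \ref{lem:clean}, $D_s$ contains $h(t)$ for all $t\in[s,s+N]$. Call a vertex $v$ \emph{alive} at $s$ if it meets $[s,s+N]$. In that case $Q_v$ meets $D_s$, and we define its \emph{corner} to be
\[
c_s(v)=\{j\in[d]:\mbox{the upper end of $Q_v$ in coordinate $j$ is at least that of $D_s$}\}.
\]
If $v$ is alive at $s$ and at $s'\ge s$, its \emph{range} on $[s,s']$ is the family of all sets $S$ with $c_{s'}(v)\subseteq S\subseteq c_s(v)$.

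\begin{observation}\label{obs:corner}
If $v$ is alive at $s$ and at $s'\ge s$, then $c_{s'}(v)\subseteq c_s(v)$. If two disjoint vertices are both alive at $s$ and at $s'$, their ranges on $[s,s']$ are disjoint. In particular, disjoint vertices alive at $s$ have different corners at $s$.
\end{observation}
\begin{proof}
The first statement holds because the upper ends of $D_s$ are nondecreasing in $s$. For the second, suppose that $Q_u$ lies strictly below $Q_v$ in coordinate $j$. Since $Q_v$ meets $D_s$, we have $j\notin c_s(u)$. Since $Q_u$ meets $D_{s'}$, we have $j\in c_{s'}(v)$.
\qed
\end{proof}

For $v=[a,b]\subseteq Z$ put
\[
\phi(v)=c_{a-N}(v),\qquad\mu(v)=c_{z_0}(v),\qquad\chi(v)=c_b(v).
\]
Then $\phi(v)\supseteq\mu(v)\supseteq\chi(v)$. At time $a-N$, the singletons $a-N,\ldots,a-1$ occupy $N$ of the $2^d$ corners. Hence, for fixed $a$, the set $\phi(v)$ takes at most $\kappa$ values. In the same way, for fixed $b$, the set $\chi(v)$ takes at most $\kappa$ values. Number these values from $1$ to at most $\kappa$, separately for each $a$ and for each $b$. The \emph{colour} of $v$ is the pair formed by the numbers of $\phi(v)$ and $\chi(v)$. There are $\kappa^2$ possible colours.

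\subsection{Few Corners Are Far from the Middle Level}
Let $B(x)$ be the number of subsets of $[d]$ with at least $x$ elements.

\begin{lemma}\label{lem:flux}
Let $x\ge0$ be an integer. In any family of pairwise disjoint vertices contained in $Z$, at most $2\kappa(B(x)+1)$ members have $|\phi(v)|>x+2\kappa$. The same bound holds for the number of members with $|\chi(v)|<d-x-2\kappa$.
\end{lemma}
\begin{proof}
We use only Observation \ref{obs:corner}, which is preserved when the line is reversed and all corners are complemented. So it suffices to prove the first bound.

Call $t\in[z_0-N,z_1-N]$ \emph{high} if $|c_{z_0-N}(t)|\ge x$. There are at most $B(x)$ high integers. Cut $[z_0-N,z_1-N]$ after each of them, and consider one of the resulting pieces $[s,s']$. It suffices to show that at most $2\kappa$ members $v=[a,b]$ have $a-N\in[s,s']$ and $|\phi(v)|>x+2\kappa$.

Let $\mathcal V$ consist of the $\kappa$ sets that are not of the form $c_s(t)$ with $s\le t<s+N$. Call the singletons $t$ with $s'\le t<s+N$ the \emph{core}. They are alive throughout $[s,s']$. An integer $t$ with $s\le t<s'$ is not high, so $|c_s(t)|<x$. Therefore every set of size at least $x$ outside $\mathcal V$ is the corner at $s$ of a core singleton.

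Suppose that a core singleton $t$ has $|c_s(t)|>x$ and $c_{s'}(t)\ne c_s(t)$. Its range on $[s,s']$ contains a set of size at least $x$ other than $c_s(t)$. By Observation \ref{obs:corner}, this set belongs to $\mathcal V$, and there are at most $\kappa$ such singletons. So there is a family $\mathcal V'$ of at most $2\kappa$ sets with the following property: each set of size greater than $x$ outside $\mathcal V'$ is the corner of one core singleton throughout $[s,s']$.

A member $v$ as above is disjoint from the core, and is alive at $a-N$ and at $s'$. Hence every set of size greater than $x$ in its range on $[a-N,s']$ belongs to $\mathcal V'$. If $|c_{s'}(v)|\le x$, that range would contain sets of all sizes $x+1,\ldots,x+2\kappa+1$, which is too many. So $c_{s'}(v)\in\mathcal V'$. Different members have different corners at $s'$, and the bound follows.
\qed
\end{proof}

\subsection{Eliminating the Colours}
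The \emph{hull} of two disjoint intervals is the smallest interval containing both.

\begin{lemma}\label{lem:elim}
For each $i=0,1,\ldots,\kappa^2$ there are a set $X_i$ of $i$ colours and a family $\mathcal F_i$ of $2^{d-o(d)}$ pairwise disjoint vertices contained in $Z$, such that no hull of two distinct members of $\mathcal F_i$ has its colour in $X_i$.
\end{lemma}
\begin{proof}
For $i=0$ take the singletons of $Z$. Given $\mathcal F_i$ with $i<\kappa^2$, group its members into consecutive pairs, discarding one member if necessary, and form the hull of each pair. These hulls are pairwise disjoint. Keep those with the most frequent colour $\gamma$. Then $\gamma\notin X_i$, and we obtain a family $\mathcal G$ of size $2^{d-o(d)}$.

The Chernoff bound gives $B(d/2+\eta d)\le2^de^{-2\eta^2d}$ for $\eta\ge0$. So we can choose an integer $x=d/2+o(d)$ with $4\kappa(B(x)+1)\le|\mathcal G|/2$. By Lemma \ref{lem:flux}, after deleting at most half of $\mathcal G$ we may assume that, for all $v\in\mathcal G$,
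\[
d-x-2\kappa\le|\chi(v)|\le|\mu(v)|\le|\phi(v)|\le x+2\kappa.
\]

Say that $u,v\in\mathcal G$, with $u$ to the left of $v$, are in \emph{conflict} if their hull $w$ has colour $\gamma$. In that case $u$, $v$ and $w$ have the same colour. Since $w$ shares its left end with $u$ and its right end with $v$,
\[
\phi(u)=\phi(w)\supseteq\chi(w)=\chi(v).
\]
Thus $\mu(u)\subseteq\phi(u)\supseteq\chi(v)\subseteq\mu(v)$, and all four sets have size $d/2+o(d)$. So $\mu(u)$ and $\mu(v)$ are at Hamming distance $o(d)$, uniformly over all conflicts.

The map $\mu$ is injective on $\mathcal G$, and a Hamming ball of radius $o(d)$ has $2^{o(d)}$ elements. Hence each member is in conflict with at most $2^{o(d)}$ others. A greedy choice gives a conflict-free subfamily $\mathcal F_{i+1}$ of size $2^{d-o(d)}$. The hull of two of its members is also the hull of two distinct members of $\mathcal F_i$. So we may take $X_{i+1}=X_i\cup\{\gamma\}$.
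\qed
\end{proof}

For large $d$, the family $\mathcal F_{\kappa^2}$ has at least two members, and their hull can have none of the $\kappa^2$ colours. This contradiction proves Theorem \ref{thm:lower}.

\medskip
Let $\delta(d)$ be the least nonnegative integer such that every interval graph with claw number at most $2^d-\delta(d)$ has cubicity at most $d$. The theorem of Adiga and Chandran gives $\delta(d)\le\frac34\,2^d$ for $d\ge2$. Theorems \ref{thm:upper} and \ref{thm:lower} show that
\[
\delta(d)\le2^{O(\sqrt{d\log d})}\qquad\mbox{and}\qquad\lim_{d\to\infty}\delta(d)=\infty.
\]
The true order of $\delta(d)$ remains open. In particular, we do not know whether it is bounded by a polynomial in $d$.

\end{document}
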